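\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\teps}{\tilde{\varepsilon}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\RG}{R^{\mathrm{G}}}

\title{Minimax and Adaptive Prediction over All Ellipsoids\\
with Remainders of Optimal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Kullback--Leibler prediction in the Gaussian sequence model when the
mean lies in an ellipsoid. Let $L$ be the minimax risk for one unrestricted coordinate.
First, we prove that the best Bayesian predictive distribution with a Gaussian prior
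is within $3L$ of the minimax risk, for every ellipsoid and every pair of noise levels.
The constant $3$ cannot be replaced by any number below $1$.
Second, we construct one predictive distribution that is asymptotically minimax on all
compact ellipsoids with ordered axes. Its excess over the minimax risk $R^{*}$ is at most
a constant times $L(1+R^{*}/L)^{1/3}$.
Third, we show that the exponent $1/3$ is optimal.
The same statements hold for quadratic estimation, where the remainder in Pinsker's
theorem is at most three times the noise variance.
\end{abstract}

\section{Introduction}

Let $\theta\in l_{2}$ be unknown. We observe $X$ and wish to predict $Y$, where
\[
X_{i}=\theta_{i}+\eps W_{i},\qquad Y_{i}=\theta_{i}+\teps\widetilde{W}_{i}\qquad(i\in\mathbb{N}),
\]
$\eps,\teps>0$ are known, and all $W_{i},\widetilde W_{i}$ are independent standard normal.
Write $Q_{\theta}$ for the law of $Y$. A predictive distribution is a Markov kernel
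$\hQ(\cdot\,;x)$ on $\mathbb{R}^{\infty}$, and its risk is
$R(\theta,\hQ)=\E_{\theta}\,\mathrm{KL}(Q_{\theta}\,\|\,\hQ(\cdot\,;X))$.
By an \emph{ellipsoid} we mean a set
\[
\Theta(a,B)=\Big\{\theta:\sum_{i}a_{i}^{2}\theta_{i}^{2}\le B\Big\},
\qquad 0<a_{1}\le a_{2}\le\cdots\to\infty,\quad B>0.
\]
Its minimax risk is $R^{*}=R^{*}(a,B)=\inf_{\hQ}\sup_{\Theta(a,B)}R(\theta,\hQ)$.
Let $\RG$ be the same quantity with $\hQ$ restricted to the Bayesian predictive
distributions $Q_{\tau}$ based on the priors $\otimes_{i}\mathcal{N}(0,\tau_{i}^{2})$,
$\tau\in l_{2}$, and let $\tau^{*}$ be the optimal $\tau$.

Xu and Liang \cite{XL} obtained a predictive analogue of Pinsker's theorem \cite{P} in
models of growing dimension. Yano and Komaki \cite{YK} extended it to the present model.
Their Theorem 3.1 gives $\RG/R^{*}\to1$ as $\eps\to0$ provided that
\begin{equation}\label{old}
1/\teps=O(1/\eps)\qquad\text{and}\qquad
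\log(1/\eps^{2})\sum_{i\le1/\eps^{2}}(a_{i}\tau^{*}_{i})^{4}\to0 .
\end{equation}
The first condition limits the information in the future observation. The second requires
the budget $B$ to be spread thinly over the coordinates.
Their Theorem 4.1 shows that a blockwise Stein prior is asymptotically minimax on every
Sobolev ellipsoid ($a_{i}=i^{\alpha}$) when $\teps/\eps$ is fixed.
For quadratic estimation, remainders in Pinsker's theorem were studied by Belitser and
Levit \cite{BL} and, recently, by Allard \cite[Theorem 5]{A}. On a Sobolev ellipsoid with
linear minimax risk $N\eps^{2}$, Allard's remainder has order $\eps^{2}\sqrt{N\log N}$.

We remove both conditions in (\ref{old}) and replace the limit by an additive bound.
The natural unit is
\[
L=\tfrac12\log(1+\eps^{2}/\teps^{2}),
\]
the minimax risk for a single unrestricted coordinate. We prove that
\[
\RG-3L\le R^{*}\le\RG\qquad\text{for all }a,\ B,\ \eps,\ \teps .
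\]
The constant cannot be less than $1$, and it improves to $1+o(1)$ when many coordinates
share the budget. For estimation, the remainder is at most $3\eps^{2}$.
The usual lower bound shrinks a Gaussian prior until it rarely leaves the ellipsoid.
We instead normalize each draw from the prior, and apply the van Trees argument
\cite{GL} along the level sets of the normalizing factor.

We then construct a predictive distribution $\hQ^{\mathrm{ad}}$, free of $a$ and $B$, with
\[
\sup_{\Theta(a,B)}R(\theta,\hQ^{\mathrm{ad}})\le R^{*}+CL(1+R^{*}/L)^{1/3}
\qquad\text{for all }a,\ B,\ \eps,\ \teps,
\]
and we show that no smaller exponent is possible. Throughout, $C$ denotes an absolute
constant that may change from line to line.
For estimation, first-order adaptation to ellipsoids goes back to Efromovich and Pinsker
\cite{EP}, and Cavalier and Tsybakov \cite{CT} obtained it from oracle inequalities for
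monotone weights. Our construction uses a penalized form of the monotone shrinkage
estimator of Beran and D\"umbgen \cite{BD} and Ma, Foster and Stine \cite{MFS}.
Their remainders have order $\eps^{2}\sqrt{p}$ in dimension $p$. Ours is the cube root of
the effective dimension. This is the exponent familiar from isotonic regression \cite{Z}.

Section \ref{S2} connects prediction with estimation. Section \ref{S3} treats a known
ellipsoid and Section \ref{S4} treats adaptation. Section \ref{S5} states what remains open.
The two main lemmas are proved in the appendices.

\section{Connection between prediction and estimation}\label{S2}

Put $s_{0}=\eps^{-2}$ and $s_{1}=\eps^{-2}+\teps^{-2}$, so that
$L=\frac12\log(s_{1}/s_{0})$. Define the probability measure
\[
\nu(\dd s)=\frac{\dd s}{2Ls}\quad\text{on }[s_{0},s_{1}].
\]
Let $X^{s}$ denote an observation of $\theta$ in Gaussian noise of variance $1/s$.
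For a prior $\Pi$, put $e_{\Pi}(s)=s\,\E\|\theta-\E(\theta\mid X^{s})\|^{2}$.
The first lemma is known; see Brown, George and Xu \cite{BGX}.

\begin{lem}\label{Lbayes}
Let $\Pi$ have a finite second moment and be supported on finitely many coordinates.
Then $\int R(\theta,\hQ)\,\Pi(\dd\theta)\ge L\int e_{\Pi}\,\dd\nu$ for every $\hQ$.
\end{lem}

\begin{proof}
The left side is minimized by the Bayesian predictive distribution. The minimum is the
conditional mutual information $I(\theta;Y\mid X)$, which by sufficiency equals
$I(\theta;X^{s_{1}})-I(\theta;X^{s_{0}})$. Now apply the formula
$\frac{\dd}{\dd s}I(\theta;X^{s})=\frac12\E\|\theta-\E(\theta\mid X^{s})\|^{2}$
of Guo, Shamai and Verd\'u \cite{GSV}.
\end{proof}

For Bayes rules, \cite{BGX} expresses the predictive risk at each $\theta$ as an integral
of quadratic risks. The next lemma gives an inequality of this form for arbitrary
estimators. Its Girsanov calculation is standard in mismatched filtering \cite{We}.

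\begin{lem}\label{Ltransfer}
Let $(s,x)\mapsto\hat\theta_{s}(x)\in l_{2}$ be measurable, with
$\int\E_{\theta}\|\hat\theta_{s}(X^{s})\|^{2}\nu(\dd s)<\infty$ for every $\theta\in l_{2}$.
Then there is a predictive distribution $\hQ$ such that
\[
R(\theta,\hQ)\le L\int s\,\E_{\theta}\|\hat\theta_{s}(X^{s})-\theta\|^{2}\,\nu(\dd s)
\qquad\text{for all }\theta\in l_{2}.
\]
\end{lem}

\begin{proof}
Let $Z_{s}-s\theta$, $0\le s\le s_{1}$, be a sequence of independent standard Brownian
motions. Realize $X^{s}=Z_{s}/s$, $X=X^{s_{0}}$ and
$Y=(Z_{s_{1}}-Z_{s_{0}})/(s_{1}-s_{0})$. The laws of $Z$ for $\theta\in l_{2}$ are
equivalent, and their likelihood ratios are functions of $(X,Y)$.
Abbreviate $\hat\theta_{s}=\hat\theta_{s}(X^{s})$ and put
\[
\mathcal{E}=\exp\Big(\int_{s_{0}}^{s_{1}}\langle\hat\theta_{s},\dd Z_{s}\rangle
-\frac12\int_{s_{0}}^{s_{1}}\|\hat\theta_{s}\|^{2}\dd s\Big),
\qquad q(X,Y)=\E_{0}(\mathcal{E}\mid X,Y).
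\]
Under $\theta=0$, $\mathcal{E}$ is the terminal value of a positive local martingale that
equals $1$ at time $s_{0}$. Hence $0<\int q(X,y)Q_{0}(\dd y)\le1$ almost surely.
Define $\hQ(\dd y;x)$ by normalizing $q(x,y)Q_{0}(\dd y)$, and take $Q_{0}$ on the
exceptional null set. Normalizing can only increase the density.
By sufficiency, $q(X,Y)=\E_{\theta}(\mathcal{E}\mid X,Y)$ for every $\theta$.
Jensen's inequality therefore gives
\[
R(\theta,\hQ)\le\frac{s_{1}-s_{0}}{2}\|\theta\|^{2}-\E_{\theta}\log\mathcal{E}
=\frac12\int_{s_{0}}^{s_{1}}\E_{\theta}\|\hat\theta_{s}-\theta\|^{2}\dd s .\qedhere
\]
\end{proof}

We also need the risk of $Q_{\tau}$. Define
\[
F(t)=\int\frac{st}{1+st}\,\nu(\dd s),\qquad
r(\lambda,\theta)=\sum_{i}\{(1-\lambda_{i})^{2}\theta_{i}^{2}+\lambda_{i}^{2}\}.
\]
The function $F$ is increasing and strictly concave, and
\begin{equation}\label{quarter}
tF'(t)=\int\frac{st}{(1+st)^{2}}\,\nu(\dd s)\le\frac14 .
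\end{equation}
With $\lambda_{i}(s)=s\tau_{i}^{2}/(1+s\tau_{i}^{2})$, the formula of \cite[Lemma 3.2]{YK}
for $\theta,\tau\in l_{2}$ can be written as
\begin{equation}\label{gauss}
\frac{R(\theta,Q_{\tau})}{L}
=\sum_{i}\{F(\tau_{i}^{2})+F'(\tau_{i}^{2})(\theta_{i}^{2}-\tau_{i}^{2})\}
=\int r(\lambda(s),\sqrt{s}\,\theta)\,\nu(\dd s).
\end{equation}

\section{Minimax predictive distribution up to a bounded remainder}\label{S3}

\subsection{Principal theorem of Section \ref{S3}}

The optimal sequence $\tau^{*}$ is determined, together with a multiplier $\kappa>0$, by
\[
F'(\tau_{i}^{*2})=\min\{\kappa a_{i}^{2},F'(0)\},\qquad\sum_{i}a_{i}^{2}\tau_{i}^{*2}=B.
\]
It is non-increasing and has finitely many non-zero terms.
By (\ref{gauss}) and the concavity of $F$,
\begin{equation}\label{lin}
\RG=\sup_{\Theta(a,B)}R(\theta,Q_{\tau^{*}})=L\sum_{i}F(\tau_{i}^{*2})
=L\max_{\theta\in\Theta(a,B)}\sum_{i}F(\theta_{i}^{2});
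\end{equation}
see \cite[Lemma 3.3]{YK}. Put
\[
w_{i}=a_{i}^{2}\tau_{i}^{*2},\qquad w=\max_{i}w_{i},\qquad
m^{*}=\Big\lfloor\sum_{i}\frac{(w_{i}/w)^{2}}{1+s_{1}\tau_{i}^{*2}}\Big\rfloor .
\]
The integer $m^{*}$ measures how many coordinates share the budget.

\begin{thm}\label{T1}
Let $\eps,\teps>0$ be arbitrary.
\begin{enumerate}
\item[(i)] For every ellipsoid, $0\le\RG-R^{*}\le3L$.
\item[(ii)] If $m^{*}\ge3$, then
$\displaystyle\RG-R^{*}\le\Big(1+\frac1{m^{*}-2}+\frac1{\sqrt{2m^{*}}}\Big)L$.
\item[(iii)] For every $\eta>0$ there are ellipsoids with arbitrarily large $m^{*}$ for which
$\RG-R^{*}\ge(1-\eta)L$.
\end{enumerate}
\end{thm}

\begin{cor}\label{C1}
Fix any ellipsoid. If $\eps$ stays bounded and $\min\{\eps,\teps\}\to0$, then
$R^{*}/L\to\infty$ and $\RG/R^{*}\to1$.
In particular, $Q_{\tau^{*}}$ is asymptotically minimax as $\eps\to0$, uniformly in $\teps$,
and also as $\teps\to0$ with $\eps$ fixed.
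\end{cor}

\subsection{Proof of the principal theorem of Section \ref{S3}}

The lower bounds come from the following lemma, which is proved in Appendix \ref{AA}.

\begin{lem}\label{Lround}
Let $p_{1},\dots,p_{D}>0$ have sum $1$ and maximum $p$, and let
$\sigma_{1},\dots,\sigma_{D}\ge0$. For $z\sim\mathcal{N}(0,I_{D})$, let $\Pi$ be the law of
\[
\theta_{j}=\sigma_{j}z_{j}/\sqrt{T}\quad(j\le D),\qquad\text{where }T=\sum_{j}p_{j}z_{j}^{2}.
\]
Fix $s>0$ and put $\lambda_{j}=s\sigma_{j}^{2}/(1+s\sigma_{j}^{2})$.
If $m$ is an integer with $3\le m\le\sum_{j}(p_{j}/p)^{2}(1-\lambda_{j})$, then
\[
e_{\Pi}(s)\ge\sum_{j}\lambda_{j}-1-\frac1{m-2}-\frac1{\sqrt{2m}} .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{T1} (i) and (ii)]
Clearly $R^{*}\le\RG$. Let $d$ be the number of non-zero $\tau_{i}^{*}$.
For an integer $k\ge0$, take $D=d+k$ and
\[
p_{j}=\frac{w_{j}}{B+kw},\quad\sigma_{j}^{2}=\frac{\tau_{j}^{*2}}{1+kw/B}\quad(j\le d);
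\qquad p_{j}=\frac{w}{B+kw},\quad\sigma_{j}=0\quad(j>d).
\]
The prior $\Pi$ of Lemma \ref{Lround} does not depend on $s$. It is supported on
$\Theta(a,B)$, because
\[
\sum_{j}a_{j}^{2}\theta_{j}^{2}=\frac{B}{T}\sum_{j\le d}p_{j}z_{j}^{2}\le B.
\]
The function $x\mapsto F(t/x)$ is convex, and
$\tau_{j}^{*2}F'(\tau_{j}^{*2})=\kappa w_{j}$. Hence
\[
\sum_{j}F(\sigma_{j}^{2})\ge\sum_{j}F(\tau_{j}^{*2})-\frac{kw}{B}\sum_{j}\kappa w_{j}
=\frac{\RG}{L}-k\kappa w\ge\frac{\RG}{L}-\frac k4,
\]
where the last step uses (\ref{quarter}).
If $m$ satisfies the condition of Lemma \ref{Lround} for all $s\in[s_{0},s_{1}]$,
Lemma \ref{Lbayes} now gives
\[
\frac{\RG-R^{*}}{L}\le\frac k4+1+\frac1{m-2}+\frac1{\sqrt{2m}} .
\]
For $k=4$ we may take $m=4$, since each added coordinate has $p_{j}=p$ and $\lambda_{j}=0$.
The right side is then $\frac52+8^{-1/2}<3$, which proves (i).
For $k=0$ we may take $m=m^{*}$, which proves (ii).
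\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} (iii)]
Fix $t\ge1/s_{0}$. Let $a_{i}=1$ for $i\le d$, $a_{i}^{2}=d^{2}i$ for $i>d$, and $B=dt$.
For large $d$ we have $\tau_{i}^{*2}=t\,1\{i\le d\}$, so that $\RG=LdF(t)$ and
$m^{*}=\lfloor d/(1+s_{1}t)\rfloor$.
We apply Lemma \ref{Ltransfer}. The coordinates beyond $d$ are estimated by zero, which
contributes at most $s_{1}t/d^{2}$ to the integrand.

For the first $d$ coordinates, fix $s$ and rescale to unit noise. Then
$x\sim\mathcal{N}(\theta,I_{d})$ and $\|\theta\|^{2}\le d\rho$, where $\rho=st\ge1$.
Put $\lambda=\rho/(1+\rho)$, take a compactly supported $\psi\in C^{1}(\mathbb{R})$, and use
\[
\hat\theta=\Big(\lambda-\frac{\psi(y)}{\sqrt{d\rho}}\Big)x,\qquad
y=\frac{\|x\|^{2}-d(1+\rho)}{2\sqrt{d\rho}} .
\]
Stein's identity gives
\[
\E\|\hat\theta-\theta\|^{2}-d\lambda
=-\frac{d\rho-\|\theta\|^{2}}{(1+\rho)^{2}}
+\E\Big[\frac{4y\psi(y)}{1+\rho}
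+\Big(1+\frac1\rho+\frac{2y}{\sqrt{d\rho}}\Big)\{\psi(y)^{2}-2\psi'(y)\}\Big].
\]
The expectation on the right is bounded by a constant depending only on $\psi$.
Let $d\to\infty$. Along parameters with $d\rho-\|\theta\|^{2}\ge d^{1/4}$, the right side
tends to $-\infty$. Along the remaining parameters, $y$ converges in law to
$\mathcal{N}(0,1+1/(2\rho))$. So the upper limit of the supremum over $\theta$ is at most
\[
\beta(\rho)=\E\Big[\frac{4y\psi(y)}{1+\rho}+\Big(1+\frac1\rho\Big)\{\psi(y)^{2}-2\psi'(y)\}\Big],
\qquad y\sim\mathcal{N}\Big(0,1+\frac1{2\rho}\Big).
\]
By Fatou's lemma, $\limsup_{d}(R^{*}-\RG)/L\le\int\beta(st)\,\nu(\dd s)$.
As $t\to\infty$, this integral tends to $\E\{\psi(y)^{2}-2\psi'(y)\}$ with $y$ standard
normal. Taking for $\psi$ a smooth cut-off of the identity brings this value arbitrarily
close to $-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Here $s_{0}$ is bounded away from zero and $s_{1}\to\infty$. Hence $\nu([0,M])\to0$ for
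every $M$, and $F(t)\to1$ for every $t>0$. By (\ref{lin}),
$\RG/L\ge dF(B/(da_{d}^{2}))$ for every $d$. Thus $\RG/L\to\infty$, and
Theorem \ref{T1} (i) finishes the proof.
\end{proof}

\subsection{Examples}

\subsubsection*{The Sobolev ellipsoid}
Let $a_{i}=i^{\alpha}$ and $\teps=\gamma\eps$ with $\gamma$ fixed. Then
$\tau_{i}^{*2}=\eps^{2}\phi(i/n_{\eps})$, where $n_{\eps}\asymp\eps^{-2/(2\alpha+1)}$ and
$\phi$ is a fixed function that is positive and continuous on $(0,1)$.
For $n_{\eps}/3\le i\le2n_{\eps}/3$, the quantity $\kappa w_{i}=\tau_{i}^{*2}F'(\tau_{i}^{*2})$
is bounded away from zero and $s_{1}\tau_{i}^{*2}$ is bounded. Since $\kappa w\le1/4$,
we get $m^{*}\to\infty$. The minimax risk has order $n_{\eps}$, and Theorem \ref{T1} (ii)
places it in an interval of bounded length:
\[
\RG-\{\tfrac12+o(1)\}\log(1+\gamma^{-2})\le R^{*}\le\RG .
\]

\subsubsection*{Quadratic estimation}
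Replace $R(\theta,\hQ)$ by $\E_{\theta}\|\hat\theta-\theta\|^{2}$, $L$ by $\eps^{2}$,
$s_{1}$ by $s_{0}$, and $\nu$ by the point mass at $s_{0}$.
Lemmas \ref{Lbayes} and \ref{Ltransfer} become trivial, (\ref{gauss}) is the risk of a
linear estimator, and $\RG$ is Pinsker's linear minimax risk.
The proofs of Theorem \ref{T1} and of Theorem \ref{T2} below apply unchanged.
In particular, for every ellipsoid and every $\eps>0$,
\[
0\le\inf_{\hat\theta\text{ linear}}\sup_{\Theta(a,B)}\E_{\theta}\|\hat\theta-\theta\|^{2}
-\inf_{\hat\theta}\sup_{\Theta(a,B)}\E_{\theta}\|\hat\theta-\theta\|^{2}\le3\eps^{2}.
\]

\section{Adaptive predictive distribution over all ellipsoids}\label{S4}

\subsection{Principal theorem of Section \ref{S4}}

We first define an estimator for unit noise. For $0\le t<1$, put
\[
c(t)=\frac1{1-t},\qquad c_{i}(t)=\max\{c(t),\,1+i^{-2/5}\}.
\]
Given $x\in\mathbb{R}^{\infty}$, let $\hat k_{t}$ be the smallest maximizer over $k\ge0$ of
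$\sum_{i\le k}\{x_{i}^{2}-c_{i}(t)\}$, and set
\begin{equation}\label{est}
\hat\theta_{i}(x)=\hat\lambda_{i}x_{i},\qquad
\hat\lambda_{i}=\int_{0}^{1}1\{i\le\hat k_{t}\}\,\dd t .
\end{equation}
For $\theta\in l_{2}$, the law of the iterated logarithm shows that the criterion at $t=0$
tends to $-\infty$ almost surely; we put $\hat\theta=0$ if it does not.
Since each $c_{i}$ is non-decreasing, $\hat k_{t}$ is finite and non-increasing in $t$.
Without the term $1+i^{-2/5}$, (\ref{est}) is, in finite dimensions, the monotone shrinkage
estimator of \cite{BD,MFS} written through its level sets.

Let $\hQ^{\mathrm{ad}}$ be the predictive distribution that Lemma \ref{Ltransfer} associates
with $\hat\theta_{s}(x)=s^{-1/2}\hat\theta(\sqrt{s}\,x)$. It depends only on $\eps$ and $\teps$.

\begin{thm}\label{T2}
Let $\eps,\teps>0$ be arbitrary.
\begin{enumerate}
\item[(i)] For every ellipsoid,
\[
\sup_{\Theta(a,B)}R(\theta,\hQ^{\mathrm{ad}})\le R^{*}+CL(1+R^{*}/L)^{1/3}.
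\]
Consequently $\hQ^{\mathrm{ad}}$ is asymptotically minimax on every ellipsoid, under every
limit covered by Corollary \ref{C1}.
\item[(ii)] Let $\Delta:[0,\infty)\to[0,\infty)$ be concave and non-decreasing.
Suppose that some $\hQ$ satisfies
$\sup_{\Theta(a,B)}R(\theta,\hQ)\le R^{*}+L\,\Delta(R^{*}/L)$ for every ellipsoid. Then
\[
\Delta(J^{3})\ge\frac{s_{0}}{144\,s_{1}}\,J\qquad\text{for all }J\in\mathbb{N}.
\]
\end{enumerate}
\end{thm}

\subsection{Oracle inequality for monotone weights}

Define the oracle risk
\[
r_{*}(\theta)=\inf\{r(\lambda,\theta):1\ge\lambda_{1}\ge\lambda_{2}\ge\cdots\ge0\}\le\|\theta\|^{2}.
\]
The following lemma is proved in Appendix \ref{AB}.

\begin{lem}\label{Loracle}
If $\eps=1$, then for every $\theta\in l_{2}$ the estimator (\ref{est}) satisfies
\[
\E_{\theta}\|\hat\theta-\theta\|^{2}\le r_{*}(\theta)+C\{1+r_{*}(\theta)\}^{1/3}.
\]
\end{lem}

\subsection{Proof of the principal theorem of Section \ref{S4}}

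\begin{proof}[Proof of Theorem \ref{T2} (i)]
Put $\bar r=\int r_{*}(\sqrt{s}\,\theta)\,\nu(\dd s)$.
Lemmas \ref{Ltransfer} and \ref{Loracle} and Jensen's inequality give
\[
R(\theta,\hQ^{\mathrm{ad}})\le L\{\bar r+C(1+\bar r)^{1/3}\}.
\]
Let $\theta\in\Theta(a,B)$. Since $\tau^{*}$ is non-increasing, so are the weights
$\lambda(s)$ that it defines in (\ref{gauss}). Therefore
$L\bar r\le R(\theta,Q_{\tau^{*}})\le\RG\le R^{*}+3L$ by Theorem \ref{T1}.
This proves the inequality, and the last assertion follows from $R^{*}/L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (ii)]
First, we turn the hypothesis into an oracle inequality. Let $\tau$ be non-increasing with
exactly $d$ non-zero terms, and let $\theta\ne0$ vanish beyond coordinate $d$. Take
\[
a_{i}^{2}=F'(\tau_{i}^{2})\ \ (i\le d),\qquad a_{i}^{2}=iF'(0)\ \ (i>d),\qquad
B=\sum_{i}a_{i}^{2}\theta_{i}^{2}.
\]
These define an ellipsoid that contains $\theta$. By (\ref{gauss}), $\theta$ maximizes
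$R(\cdot,Q_{\tau})$ over it. Hence $R^{*}(a,B)\le R(\theta,Q_{\tau})$, and so
\begin{equation}\label{orc}
R(\theta,\hQ)\le R(\theta,Q_{\tau})+L\,\Delta(R(\theta,Q_{\tau})/L).
\end{equation}

Second, we average (\ref{orc}). Split the first $d=J^{3}$ coordinates into $J$ consecutive
blocks of size $J^{2}$. On block $j$, let $\tau_{i}^{2}$ be constant and equal to
$\eps^{2}(2-j/J)$ or $\eps^{2}(2-(j-1)/J)$ with probability $1/2$ each, independently over
the blocks. Every such $\tau$ is non-increasing. Given $\tau$, draw
$\theta\sim\otimes_{i}\mathcal{N}(0,\tau_{i}^{2})$. By (\ref{gauss}),
\[
\E R(\theta,Q_{\tau})=L\,\E\sum_{i}F(\tau_{i}^{2})
=L\int s\,\E\|\theta-\E(\theta\mid X^{s},\tau)\|^{2}\nu(\dd s)\le LJ^{3}.
\]
Lemma \ref{Lbayes}, the concavity of $\Delta$ and the orthogonality of conditional
expectations then give
\begin{equation}\label{gap}
\Delta(J^{3})\ge\int s\,\E\|\E(\theta\mid X^{s},\tau)-\E(\theta\mid X^{s})\|^{2}\,\nu(\dd s).
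\end{equation}

Finally, we bound the contribution of one block to the integrand. Put $\beta=s/s_{0}\ge1$.
Given $\tau$, the block of $\sqrt{s}X^{s}$ has density $f_{0}$ or $f_{1}$, where $f_{l}$ is
the density of $\mathcal{N}(0,\sigma_{l}^{2}I_{J^{2}})$ and
\[
\beta\le\sigma_{0}^{2}<\sigma_{1}^{2}\le3\beta,\qquad\sigma_{1}^{2}-\sigma_{0}^{2}=\beta/J.
\]
The contribution equals
\[
\frac12(\sigma_{0}^{-2}-\sigma_{1}^{-2})^{2}\int\|x\|^{2}\frac{f_{0}f_{1}}{f_{0}+f_{1}}\,\dd x .
\]
The affinity $H=\int\sqrt{f_{0}f_{1}}$ satisfies $H^{2}=(1-\zeta^{2})^{J^{2}/2}\ge3/4$, where
$\zeta=(\sigma_{1}^{2}-\sigma_{0}^{2})/(\sigma_{1}^{2}+\sigma_{0}^{2})\le1/(2J)$.
Moreover, $\int\|x\|^{2}\sqrt{f_{0}f_{1}}\ge HJ^{2}\sigma_{0}^{2}$ and
$\int\|x\|^{2}(f_{0}+f_{1})\le2J^{2}\sigma_{1}^{2}$. By the Cauchy--Schwarz inequality,
the integral in the display is at least $3J^{2}\sigma_{0}^{4}/(8\sigma_{1}^{2})$.
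Each block thus contributes at least $3\beta^{2}/(16\sigma_{1}^{6})\ge1/(144\beta)$.
Summing over the $J$ blocks in (\ref{gap}) completes the proof.
\end{proof}

\section{Discussion and conclusions}\label{S5}

The predictive form of Pinsker's theorem needs no regularity of the ellipsoid and no
relation between the two noise levels. Restricting to Gaussian priors costs at most the
risk of three free coordinates. Not knowing the ellipsoid costs, in the worst case, the
cube root of the effective dimension $R^{*}/L$.

Three points are not settled here.
First, the best universal constant in Theorem \ref{T1} (i) lies between $1$ and $3$.
Parts (ii) and (iii) identify it as $1$ in the limit $m^{*}\to\infty$. We expect that $1$ is
valid for all ellipsoids, but we have not proved this.
Second, the two parts of Theorem \ref{T2} match up to absolute constants only when
$\eps/\teps$ is bounded. The lower bound also uses the whole class of ellipsoids, and a
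smaller family such as the Sobolev class may admit a smaller remainder.
Third, unlike the blockwise Stein procedure of \cite{YK}, $\hQ^{\mathrm{ad}}$ is not
constructed from a prior. It would be interesting to find an explicit prior with the same
remainder.

\appendix
\section{Proof of Lemma \ref{Lround}}\label{AA}

By rescaling, assume $s=1$. Put
\[
\Lambda=\operatorname{diag}(\lambda_{j}),\qquad
A=\operatorname{diag}\{p_{j}(1-\lambda_{j})\},\qquad u=(I-\Lambda)^{-1/2}z .
\]
Then $T=u^{\top}Au$, $\E T=1$ and $\theta=T^{-1/2}\Lambda^{1/2}u$. We observe $X=\theta+W$.
Define
\[
\rho=\|Au\|,\qquad n=Au/\rho,\qquad P=I-nn^{\top},\qquad
g=n^{\top}\Lambda n,\qquad h=n^{\top}\Lambda^{2}n .
\]
Since $0\le\Lambda\le I$, we have $g^{2}\le h\le g\le1$.
Let $V_{i}$ be the $i$th column of $P$. As $\nabla T=2Au$, we have $V_{i}\cdot\nabla T=0$.

For a vector field $V(u)$, let $DV$ be its Jacobian matrix and put
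$\delta(V)=V^{\top}(I-\Lambda)u-\dv V$. Gaussian integration by parts reads
\begin{equation}\label{ibp}
\E[f\,\delta(V)]=\E[V\cdot\nabla f].
\end{equation}
In each use below, $fV$ is smooth away from the origin, is $O(\|u\|)$ at the origin, and has
polynomial growth together with its derivatives. So no boundary terms arise.

\medskip\noindent\emph{Step 1: the van Trees argument along the level sets of $T$.}
Let $\pi(u,x)$ be the joint density of $(u,X)$. The derivative of $\theta$ along
$\sqrt{T}V_{i}$ is $\Lambda^{1/2}V_{i}$. Hence
\[
S_{i}:=-\pi^{-1}\dv_{u}(\pi\sqrt{T}V_{i})=\sqrt{T}\,\delta(V_{i})-W^{\top}\Lambda^{1/2}V_{i}.
\]
Let $\bar\theta=\E(\theta\mid X)$, which is bounded. Integration by parts in $u$ for fixed
$x$, and the independence of $u$ and $W$, give
\[
\E[(\theta_{i}-\bar\theta_{i})S_{i}]=\sqrt{\lambda_{i}}\,\E P_{ii},\qquad
\E S_{i}^{2}=\E[T\delta(V_{i})^{2}]+\E[V_{i}^{\top}\Lambda V_{i}].
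\]
Expanding $\sum_{i}\E(\theta_{i}-\bar\theta_{i}-\sqrt{\lambda_{i}}S_{i})^{2}\ge0$, we obtain
\begin{equation}\label{vt}
e_{\Pi}(1)\ge\E[2\tr(\Lambda P)-\tr(\Lambda P\Lambda P)]
-\sum_{i}\lambda_{i}\E[T\delta(V_{i})^{2}].
\end{equation}

\medskip\noindent\emph{Step 2: the last term.}
We use the commutation identity behind Bochner's formula. Direct differentiation shows that
\[
V\cdot\nabla\delta(V)=V^{\top}(I-\Lambda)V+\tr\{(DV)^{2}\}+\delta(DV\,V).
\]
Take $V=V_{i}$. By (\ref{ibp}) and $V\cdot\nabla T=0$, we have
$\E[T\delta(V)^{2}]=\E[T\,V\cdot\nabla\delta(V)]$.
Differentiating $V\cdot\nabla T=0$ along $V$ gives $(DV\,V)\cdot\nabla T=-2V^{\top}AV$.
So $\E[T\delta(DV\,V)]\le0$ by (\ref{ibp}). Therefore
\[
\sum_{i}\lambda_{i}\E[T\delta(V_{i})^{2}]
\le\E[T\{\tr(\Lambda P)-\tr(\Lambda P\Lambda P)+K\}],\qquad
K:=\sum_{i}\lambda_{i}\tr\{(DV_{i})^{2}\}.
\]
Now $\tr(\Lambda P)=\tr\Lambda-g$ and $\tr(\Lambda P\Lambda P)=\tr\Lambda^{2}-2h+g^{2}$.
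Put $\chi=2g-2h+g^{2}$, which satisfies $0\le\chi\le2g-g^{2}\le1$.
Substituting in (\ref{vt}) and using $\E T=1$, we find
\begin{equation}\label{main}
e_{\Pi}(1)\ge\tr\Lambda-\E[(1-T)\chi]-\E[T(g+K)].
\end{equation}

\medskip\noindent\emph{Step 3: the curvature term $K$.}
We have $Dn=PA/\rho$ and $DV_{i}=-n(\nabla n_{i})^{\top}-n_{i}Dn$.
Put $H=PAP/\rho$ and $b=PAn/\rho$, and use the Frobenius norm for matrices. Then
\[
\tr\{(DV_{i})^{2}\}=b_{i}^{2}+2n_{i}(Hb)_{i}+n_{i}^{2}\|H\|^{2},\qquad
K=b^{\top}\Lambda b+2(P\Lambda n)^{\top}Hb+g\|H\|^{2}.
\]
Since $\|P\Lambda n\|^{2}=h-g^{2}\le g(1-g)$, the middle term of $K$ is at most
$(1-g)\|H\|^{2}+g\|b\|^{2}$. Thus
\[
K\le\|H\|^{2}+2\|b\|^{2}=\frac{\|A\|^{2}-(n^{\top}An)^{2}}{\rho^{2}} .
\]
Because $0\le A\le pI$, we have
$2\|An\|^{2}-(n^{\top}An)^{2}\le2p\,n^{\top}An-(n^{\top}An)^{2}\le p^{2}$. Hence
\[
K\le\frac{\|A\|^{2}-2\|An\|^{2}}{\rho^{2}}+\frac{p^{2}}{\rho^{2}} .
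\]
The first term on the right is the divergence of the field $U=A^{2}u/\rho^{2}$.
Also $U^{\top}(I-\Lambda)u=1-g$, because $A$ and $\Lambda$ commute. It follows that
\[
g+K\le1-\delta(U)+p^{2}/\rho^{2}.
\]
By (\ref{ibp}), $\E[T\delta(U)]=2\E[n^{\top}An]\ge0$. So (\ref{main}) becomes
\begin{equation}\label{last}
e_{\Pi}(1)\ge\tr\Lambda-1-\E[Tp^{2}/\rho^{2}]-\E(1-T)_{+}.
\end{equation}

\medskip\noindent\emph{Step 4: the two error terms.}
Write $\rho^{2}/p^{2}=\sum_{j}c_{j}z_{j}^{2}$, where
$c_{j}=(p_{j}/p)^{2}(1-\lambda_{j})\in[0,1]$ and $\sum_{j}c_{j}\ge m$.
Given the other coordinates, $\rho^{-2}$ is a decreasing function of $z_{j}^{2}$, so the two
are negatively correlated. Hence $\E[T/\rho^{2}]\le\E[1/\rho^{2}]$.
Decrease the $c_{j}$ until their sum is $m$. The resulting vector is a convex combination of
$0$--$1$ vectors with exactly $m$ ones. By Jensen's inequality,
\[
\E[Tp^{2}/\rho^{2}]\le\E[1/\chi^{2}_{m}]=\frac1{m-2},
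\]
where $\chi^{2}_{m}$ is a chi-squared variable with $m$ degrees of freedom.
Finally, $m\le\sum_{j}p_{j}/p=1/p$ and $\operatorname{Var}T=2\sum_{j}p_{j}^{2}\le2p$. So
\[
\E(1-T)_{+}=\tfrac12\E|T-1|\le\frac1{\sqrt{2m}} .
\]
Inserting these two bounds in (\ref{last}) proves the lemma.\qed

\section{Proof of Lemma \ref{Loracle}}\label{AB}

Put $v_{i}=1+\theta_{i}^{2}$, $V(j,k]=\sum_{j<i\le k}v_{i}$ and $N=4+r_{*}(\theta)$.

\medskip\noindent\emph{Step 1: the oracle.}
For every $\lambda\in l_{2}$ with entries in $[0,1]$,
\begin{equation}\label{layer}
r(\lambda,\theta)=\|\theta\|^{2}-2\int_{0}^{1}(1-t)\sum_{i:\lambda_{i}>t}\{v_{i}-c(t)\}\,\dd t .
\end{equation}
For $0<t<1$, let $k_{t}$ be the smallest maximizer of $\sum_{i\le k}\{v_{i}-c(t)\}$.
This is a finite, non-increasing, right-continuous step function of $t$, and it vanishes near
$t=1$. From now on $\lambda$ denotes the non-increasing sequence with
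$\#\{i:\lambda_{i}>t\}=k_{t}$.

At a jump $t$, both one-sided limits of $k_{t}$ are maximizers. Hence
\begin{equation}\label{avg}
\text{the average of $v_{i}$ over a non-empty set $\{i:\lambda_{i}=t\}$, $t>0$, is $1/(1-t)$.}
\end{equation}
This gives $\sum_{i}\lambda_{i}\le\|\theta\|^{2}$ and
$r(\lambda,\theta)=\sum_{i}\lambda_{i}+\sum_{i:\lambda_{i}=0}\theta_{i}^{2}$.
By (\ref{layer}), $r(\lambda,\theta)=r_{*}(\theta)$. In particular,
\begin{equation}\label{facts}
\sum_{i}\lambda_{i}\le N,\qquad\lambda_{i}\le N/i,\qquad k_{1/2}\le2N,\qquad
\sum_{i>k_{1/2}}\theta_{i}^{2}\le4N .
\end{equation}
The last bound holds because $1-\lambda_{i}\ge1/2$ for $i>k_{1/2}$.

\medskip\noindent\emph{Step 2: the basic inequality.}
Put $M_{k}=\sum_{i\le k}(X_{i}W_{i}-1)$ and $G_{t}=\sum_{i\le k_{t}}\{c_{i}(t)-c(t)\}\ge0$.
Since $X_{i}\theta_{i}-tX_{i}^{2}=(1-t)\{X_{i}^{2}-c(t)\}-(X_{i}W_{i}-1)$,
\[
\|\hat\theta-\theta\|^{2}=\|\theta\|^{2}
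-2\int_{0}^{1}(1-t)\sum_{i\le\hat k_{t}}\{X_{i}^{2}-c(t)\}\,\dd t
+2\int_{0}^{1}M_{\hat k_{t}}\,\dd t .
\]
By the definition of $\hat k_{t}$ and $c_{i}\ge c$, the sum here is at least
$\sum_{i\le k_{t}}\{X_{i}^{2}-c(t)\}-G_{t}$.
Let $j_{t}\le k_{t}$ be the bounded non-random indices chosen in Steps 4 and 5.
Since $\E M_{j_{t}}=0$, (\ref{layer}) gives
\begin{equation}\label{basic}
\E\|\hat\theta-\theta\|^{2}\le r_{*}(\theta)+2\int_{0}^{1}G_{t}\,\dd t
+2\int_{0}^{1}\E(M_{\hat k_{t}}-M_{j_{t}})_{+}\,\dd t .
\end{equation}
We have $c_{i}(t)-c(t)\le(i^{-2/5}-t)_{+}$. Using (\ref{facts}) and splitting the sum at
$i=N^{5/3}$,
\begin{equation}\label{pen}
\int_{0}^{1}G_{t}\,\dd t\le\sum_{i}i^{-2/5}\min\{i^{-2/5},N/i\}\le CN^{1/3}.
\end{equation}

\medskip\noindent\emph{Step 3: a maximal inequality.}
Let
\[
\xi_{i}=(X_{i}W_{i}-1)+(X_{i}^{2}-v_{i})=3\theta_{i}W_{i}+2(W_{i}^{2}-1),\qquad
\xi(j,k]=\sum_{j<i\le k}\xi_{i}.
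\]
For $|\mu|\le1/8$,
\[
\log\E e^{\mu\xi_{i}}=\frac{9\mu^{2}\theta_{i}^{2}}{2(1-4\mu)}-2\mu-\frac12\log(1-4\mu)
\le9\mu^{2}v_{i}.
\]
For $j\ge0$ and $0<\eta\le1$, define the non-negative variables
\[
\Xi^{+}_{j,\eta}=\sup_{k\ge j}\{\xi(j,k]-\eta V(j,k]\},\qquad
\Xi^{-}_{j,\eta}=\max_{k\le j}\{-\xi(k,j]-\eta V(k,j]\}.
\]
The maximal inequality for positive supermartingales, with $\mu=\pm\eta/9$, gives
$\Pr(\Xi^{\pm}_{j,\eta}\ge x)\le e^{-\eta x/9}$. Therefore
\begin{equation}\label{ville}
\E(\Xi^{\pm}_{j,\eta}-x)_{+}\le\frac9\eta\,e^{-\eta x/9}\qquad\text{for all real }x.
\end{equation}

\medskip\noindent\emph{Step 4: levels $t\ge1/N$.}
Put
\[
\eta=\eta_{t}=\min\{t/2,\,N^{-1/3}\sqrt{t}\},\qquad t^{\pm}=t\pm\eta(1-t),\qquad
j_{t}=k_{t^{+}},\qquad j'_{t}=k_{t^{-}}.
\]
Then $j_{t}\le k_{t}\le j'_{t}$ and $c(t^{\pm})=c(t)/(1\mp\eta)$.
Because $j'_{t}$ and $j_{t}$ are maximizers at the levels $t^{-}$ and $t^{+}$,
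\begin{align}
\sum_{j'_{t}<i\le k}\{v_{i}-c(t)\}&\le-\eta V(j'_{t},k]&&(k>j'_{t}),\label{right}\\
\sum_{k<i\le j_{t}}\{v_{i}-c(t)\}&\ge\eta V(k,j_{t}]&&(k<j_{t}).\label{left}
\end{align}
If $\hat k_{t}>j'_{t}$, the definition of $\hat k_{t}$ and (\ref{right}) give
\[
0\le\sum_{j'_{t}<i\le\hat k_{t}}\{X_{i}^{2}-c_{i}(t)\}
\le\sum_{j'_{t}<i\le\hat k_{t}}(X_{i}^{2}-v_{i})-\eta V(j'_{t},\hat k_{t}].
\]
Adding $M_{\hat k_{t}}-M_{j'_{t}}$ to both ends, we get
$M_{\hat k_{t}}-M_{j'_{t}}\le\Xi^{+}_{j'_{t},\eta}$.
If $\hat k_{t}<j_{t}$, then (\ref{left}) gives
\[
0\le-\sum_{\hat k_{t}<i\le j_{t}}\{X_{i}^{2}-c_{i}(t)\}
\le-\sum_{\hat k_{t}<i\le j_{t}}(X_{i}^{2}-v_{i})-\eta V(\hat k_{t},j_{t}]+G_{t},
\]
and so $M_{\hat k_{t}}-M_{j_{t}}\le\Xi^{-}_{j_{t},\eta}+G_{t}$.
Between $j_{t}$ and $j'_{t}$ we use Doob's inequality and
$\operatorname{Var}(X_{i}W_{i})\le2v_{i}$. With $V_{t}=V(j_{t},j'_{t}]$, the three cases and
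(\ref{ville}) yield
\begin{equation}\label{level}
\E(M_{\hat k_{t}}-M_{j_{t}})_{+}\le2\sqrt{2V_{t}}+18/\eta_{t}+G_{t}.
\end{equation}

We integrate over $t\in[1/N,1)$. First, $\int\dd t/\eta_{t}\le2\log N+2N^{1/3}$.
Next, by (\ref{avg}), $V_{t}$ is the sum of $1/(1-\lambda_{i})$ over the $i$ with
$t^{-}<\lambda_{i}\le t^{+}$. For such $i$ we have $|\lambda_{i}-t|\le\eta_{t}(1-t)$, whence
\[
t\le2\lambda_{i},\qquad1-t\le2(1-\lambda_{i}),\qquad
|\lambda_{i}-t|\le2N^{-1/3}\sqrt{2\lambda_{i}}\,(1-\lambda_{i}).
\]
Consequently,
\[
\int\sqrt{t}\,V_{t}\,\dd t
\le\sum_{i}\frac{\sqrt{2\lambda_{i}}}{1-\lambda_{i}}\cdot
4N^{-1/3}\sqrt{2\lambda_{i}}\,(1-\lambda_{i})\le8N^{2/3}.
\]
By the Cauchy--Schwarz inequality and $\int_{0}^{1}t^{-1/2}\dd t=2$, we get
$\int\sqrt{V_{t}}\,\dd t\le4N^{1/3}$. Together with (\ref{pen}), this shows that the integral
of (\ref{level}) is at most $CN^{1/3}$.

\medskip\noindent\emph{Step 5: levels $t<1/N$.}
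Take $j_{t}=j:=k_{1/2}$. Since $t\le1/4$, we have $c(t)\le\frac23c(1/2)$, so (\ref{left})
holds with $\eta=1/3$. If $\hat k_{t}<j$, it follows as before that
$M_{\hat k_{t}}-M_{j}\le\Xi^{-}_{j,1/3}+G_{t}$.

Suppose that $k:=\hat k_{t}>j$. Then $\sum_{j<i\le k}(X_{i}^{2}-1-i^{-2/5})\ge0$.
Using $\sum_{j<i\le k}i^{-2/5}\ge k^{3/5}-j$ and (\ref{facts}), we obtain
\[
M_{k}-M_{j}\le\xi(j,k]-k^{3/5}+6N,\qquad V(j,k]\le k+4N.
\]
Choose the integer $l\ge0$ with $2^{l-1}<k\le2^{l}$, and put $x_{l}=2^{3(l-1)/5}-2^{l/2}$.
Then
\[
M_{k}-M_{j}\le\Xi^{+}_{j,2^{-l/2}}-x_{l}+10N .
\]
By (\ref{ville}),
\[
\E(M_{\hat k_{t}}-M_{j})_{+}\le27+G_{t}+10N
+9\sum_{l\ge0}2^{l/2}\exp(-2^{-l/2}x_{l}/9)\le G_{t}+CN,
\]
where the series converges because $3/5>1/2$. The integral of this bound over $t<1/N$ is at
most $CN^{1/3}$ by (\ref{pen}).

Inserting Steps 4 and 5 and (\ref{pen}) in (\ref{basic}) proves the lemma.\qed

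\end{document}
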